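\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{An entropy proof of the intersection theorem for layers of hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\cc$ be a hereditary family whose maximal sets have at least $n$ elements. Kupavskii showed that if $n\ge Ck\log k$ and $n\ge Ckt\log^2\frac nk$, then no $t$-intersecting family of $k$-sets in $\cc$ is larger than the largest family of $k$-sets in $\cc$ through $t$ fixed points. He also obtained a stability version. His proof rests on the spread lemma, spread approximations and a peeling theorem.

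We give a short self-contained proof that uses none of these tools. It consists of one entropy estimate, applied twice. The result is also stronger: the condition $n\ge Ck(t+\log k)$ suffices, and the exponent in the stability bound gains a logarithmic factor.
\end{abstract}

\section{Introduction}
This note concerns Erd\H os--Ko--Rado type theorems inside a \emph{simplicial complex}, or hereditary family, that is, a family $\cc\subset 2^{[N]}$ closed under taking subsets. Chv\'atal \cite{Chv} conjectured that among the largest intersecting subfamilies of $\cc$ there is one whose members share a point. This was recently proved by Chang, Liu and Liu \cite{CLL}; see also \cite{EFF}.

We deal with the uniform version of the problem, which is due to Borg \cite{Bor}. Write $\cc^{(k)}$ for the family of $k$-sets in $\cc$, and say that $\cc$ has \emph{rank $\ge n$} if none of its maximal sets has fewer than $n$ elements. A family is \emph{$t$-intersecting} if any two of its members, distinct or not, share at least $t$ elements. Borg conjectured that if $\cc$ has rank $\ge n\ge (t+1)(k-t+1)$, then some largest $t$-intersecting subfamily of $\cc^{(k)}$ consists of all sets through $t$ fixed points. For $\cc=2^{[n]}$ this is the theorem of Frankl \cite{Fra} and Wilson \cite{Wil}. For $t=1$ and the complex of independent sets of a graph it is a conjecture of Holroyd and Talbot \cite{HT}. Borg verified his conjecture for $n$ large in terms of $k$ and $t$.

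For a family $\aaa$ and a set $B$ we put
\[
\aaa[B]=\{A\in\aaa: B\subset A\},\qquad \aaa(B)=\{A\setminus B: A\in \aaa[B]\}.
\]
Given $\ff\subset\cc^{(k)}$, let
\[
M=\max_{T\in\binom{[N]}t}|\cc^{(k)}[T]|,\qquad m=\min_{T\in\binom{[N]}t}|\ff\setminus\cc^{(k)}[T]|.
\]
Kupavskii \cite[Theorem~1]{Kup} proved that if $\cc$ has rank $\ge n$, where
\begin{equation}\label{eqold}
n\ge 2^{13}k\log_2(2k)\quad\text{and}\quad n\ge 2^{19}tk\log_2^2\tfrac nk,
\end{equation}
then every $t$-intersecting $\ff\subset\cc^{(k)}$ satisfies
\begin{equation}\label{eqoldbound}
|\ff|\le\max\Big\{M-m2^{2^{-20}\frac n{k\log_2(n/k)}},\ 0.6M\Big\}.
\end{equation}
(The statement in \cite{Kup} has $\ff(T)\setminus\cc^{(k)}(T)$ in the definition of $m$. That family is always empty, and we use the quantity that appears in the proof there.) We give a simpler proof of this result, in the following stronger form.

\begin{thm}\label{thm1}
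Let $N,n,k,t$ be positive integers with $n\ge 2^{12}k\max\{t,\ln n\}$, and let $\cc\subset 2^{[N]}$ be a simplicial complex of rank $\ge n$. Then every $t$-intersecting family $\ff\subset\cc^{(k)}$ satisfies
\[
|\ff|\le\max\big\{M-m2^{2^{-10}n/k},\ 0.6M\big\}.
\]
In particular, $|\ff|\le|\cc^{(k)}(T)|$ for some $t$-element set $T$.
\end{thm}

Indeed, \eqref{eqold} gives $t\le 2^{-19}\frac nk$ and $\ln n=\ln k+\ln\frac nk\le(2^{-13}+2^{-19})\frac nk$. So Theorem~\ref{thm1} applies, and its bound implies \eqref{eqoldbound}. The hypothesis of Theorem~\ref{thm1} holds whenever $n\ge Ck(t+\ln k)$, for a suitable absolute constant $C$. For $\ln k\le t\le k/2$ this is within a constant factor of the threshold conjectured by Borg.

The proof in \cite{Kup} first builds a spread approximation of $\ff$, following Kupavskii and Zakharov \cite{KuZa} and using the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} in the form given by Tao \cite{Tao}. It then applies the peeling theorem of \cite{KuZa} to the approximation, and uses the spread lemma again for stability. Peeling has since been streamlined \cite{Kup2,WL}, but by itself it requires $n$ of order $k^2$.

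Our argument needs only the basic properties of entropy and Parseval's identity. The saving comes from heredity. In a simplicial complex, a random member of a large family can be almost covered by a sparse random set, and a one-pass coupling shows this. We do not recover the results of \cite{KuZa} for ambient families that are merely spread.

Several ingredients are borrowed. Placing members of a family into disjoint random sets is an idea from \cite{ALWZ}, and entropy was used in that context in \cite{Tao}. Lemma~\ref{lemcouple} is a one-sided form of Marton's coupling argument \cite{Mar}. The eigenvalue computation in Lemma~\ref{lemcopy} is the one used by Friedgut \cite{Fri}. The double counting in Lemma~\ref{lemlayers} is the local LYM argument of \cite{Bor,Kup}. As in \cite{Kup}, stability follows by showing that the sets of $\ff$ outside a star exclude many more sets inside it.

\section{Preliminaries}
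Entropy $H$ is measured with natural logarithms. We use the chain rule, subadditivity, and the fact that a variable with $s$ values has entropy at most $\ln s$, with equality in the uniform case. The relative entropy of a random variable $X$ with respect to a probability measure $\pi$ is $D(X\|\pi)=\E\ln\frac1{\pi(X)}-H(X)$. It is non-negative and also obeys a chain rule. All of this can be found in \cite[Chapter~2]{CT}.

We need one estimate for the binary entropy $h(y)=y\ln\frac1y+(1-y)\ln\frac1{1-y}$:
\begin{equation}\label{eqbin}
h(y)\le y(1-y)\ln\frac{e^2}\eta+\eta y\qquad\text{for }0<\eta\le y\le1.
\end{equation}
To see it, assume $y<1$ and put $v=y(1-y)$. We have $y\ln\frac1y=v\ln\frac1y+y^2\ln\frac1y\le v\ln\frac1y+v$, and likewise for $1-y$. Hence $h(y)\le v\ln\frac{e^2}v=v\ln\frac e\eta+v\ln\frac{e\eta}v\le v\ln\frac e\eta+\eta$. Finally, $\eta\le v+\eta y$ because $y\ge\eta$.

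A \emph{$q$-random} set contains each point of $[N]$ independently with probability $q$.

\begin{lem}\label{lemcouple}
Let $0<q<1$, let $\dd\subset2^{[N]}$ be a non-empty simplicial complex, and let $\pi$ be the probability measure on $\dd$ with $\pi(A)$ proportional to $(q/2)^{|A|}$. Any random member $X$ of $\dd$ can be coupled with a $q$-random set $W$ so that
\[
\E|X\setminus W|\le D(X\|\pi).
\]
In particular, if $X$ has law $\pi$, then $X\subset W$ almost surely in this coupling.
\end{lem}
\begin{proof}
Let $a_x$ be the conditional probability that $x\in X$, given $X\cap[x-1]$. Let $b_x$ be the corresponding probability under $\pi$, given the same intersection with $[x-1]$. Deleting $x$ is injective on $\dd[\{x\}]$, stays within $\dd$, preserves the intersection with $[x-1]$, and divides the measure by $q/2$. Therefore $b_x\le q/2$.

Take independent uniform $U_1,\ldots,U_N\in[0,1]$. For $x=1,\ldots,N$ in turn, put $x$ in $X$ if $U_x<a_x$, and put $x$ in $W$ if $U_x<q$. Both sets have the required laws, and $\E|X\setminus W|=\sum_x\E\max\{a_x-q,0\}$.

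Let $d(a,b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}\ge0$. By the concavity of the logarithm,
\[
a-d(a,b)=a\ln\frac{eb}a+(1-a)\ln\frac{1-b}{1-a}\le\ln(eb+1-b)\le2b.
\]
Thus $\max\{a_x-q,0\}\le d(a_x,b_x)$. The chain rule says that $\sum_x\E\, d(a_x,b_x)=D(X\|\pi)$.
\end{proof}

Now let $(F,W)$ be a pair of random sets in which $W$ is $q$-random, $q\le\frac14$. We define its \emph{opposite copy} $(F',W')$. Put each point independently into $W$, into $W'$ or into neither, with probabilities $q$, $q$ and $1-2q$. Given $W$ and $W'$, sample $F$ from its conditional law given $W$, and independently sample $F'$ from $W'$ by the same rule. The two pairs have the same law. Given $(F,W)$, the set $W'$ contains each point outside $W$ independently with probability $\beta=\frac q{1-q}\le2q$.

\begin{lem}\label{lemcopy}
In this setting, put $z_x=\Pr[x\in F\setminus W]$. Then
\begin{itemize}
\item[(i)] $\Pr[x\in F\cap F']\le(z_x+6q)z_x$ for every $x$;
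\item[(ii)] $\Pr[F\cap W'=\emptyset]\ge e^{-2q\,\E|F\setminus W|}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) As $W$ and $W'$ are disjoint, a point of $F\cap F'$ lies in one of the sets
\[
(F\setminus W)\cap W',\qquad (F'\setminus W')\cap W,\qquad (F\setminus W)\cap(F'\setminus W').
\]
Each of the first two contains $x$ with probability $\beta z_x$. The third contains $x$ with probability $\E f(W)f(W')$, where $f(W)=\Pr[x\in F\setminus W\mid W]$. Expand $f$ in the orthonormal basis $\chi_A(W)=\prod_{i\in A}\frac{1_{i\in W}-q}{\sqrt{q(1-q)}}$, $A\subset[N]$. Since $\E\chi_{\{i\}}(W)\chi_{\{i\}}(W')=-\beta$ and different points are independent, Parseval's identity and $0\le f\le 1$ give
\[
\E f(W)f(W')=\sum_A(-\beta)^{|A|}\hat f(A)^2\le(\E f)^2+\beta\,\E f^2\le z_x^2+\beta z_x.
\]
The total is at most $z_x^2+3\beta z_x$.

(ii) The probability equals $\E(1-\beta)^{|F\setminus W|}$. Apply Jensen's inequality together with $\frac1{1-\beta}=1+\frac q{1-2q}\le e^{2q}$.
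\end{proof}

\section{Proof of Theorem~\ref{thm1}}
We may assume that $\ff$ is non-empty, so that $t\le k$. Throughout this section,
\[
p=\frac{2k}n,\qquad q=16p,\qquad \eta=2^9p=\frac{2^{10}k}n.
\]
The hypothesis on $n$ gives the first two of the following inequalities, and $\ln n>8$ gives the third:
\begin{equation}\label{eqpar}
\eta t\le\tfrac14,\qquad \eta\ln n\le\tfrac14,\qquad \eta\le\tfrac1{32}.
\end{equation}

The first lemma says that the layers of a complex grow quickly.

\begin{lem}\label{lemlayers}
If $\dd$ is a simplicial complex of rank $\ge n-2k$ and $0\le j\le\ell\le k$, then $|\dd^{(j)}|\le p^{\ell-j}|\dd^{(\ell)}|$. Consequently,
\begin{equation}\label{eqtop}
\sum_{j\le\ell}(q/2)^j|\dd^{(j)}|\le\tfrac87(q/2)^\ell|\dd^{(\ell)}|.
\end{equation}
\end{lem}
\begin{proof}
For $j<k$, a set in $\dd^{(j)}$ lies in at least $n-3k\ge n/2$ sets of $\dd^{(j+1)}$, and a set in $\dd^{(j+1)}$ contains at most $k$ sets of $\dd^{(j)}$. So $|\dd^{(j)}|\le p|\dd^{(j+1)}|$. Now iterate, and use $q/2=8p$ to sum a geometric series.
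\end{proof}

For $B\in\cc$ with $t\le|B|\le k$, let $\pi_B$ be the measure of Lemma~\ref{lemcouple} on the complex $\{A\in\cc(B):|A|\le k-|B|\}$. Take a $t$-set $T\subset B$. The complexes $\cc(B)\subset\cc(T)$ have rank $\ge n-k$. Lemma~\ref{lemlayers}, applied first to $\cc(B)$ and then to $\cc(T)$, shows that
\begin{equation}\label{eqatom}
\frac1{\pi_B(A)}\le\tfrac87|\cc^{(k)}(B)|\le\tfrac87|\cc(T)^{(k-|B|)}|\le\tfrac87p^{|B|-t}M\qquad\text{for all }A\in\cc^{(k)}(B).
\end{equation}

Here is the main estimate.

\begin{lem}\label{lemmain}
Let $\g\subset\cc^{(k)}$ be a non-empty $t$-intersecting family, write $|\g|=e^{-K}M$, and let $F$ be a uniformly random member of $\g$. Then
\begin{itemize}
\item[(i)] $\Pr[T\subset F]\ge0.8-K/2$ for some $t$-element set $T$;
\item[(ii)] $F$ can be coupled with a $q$-random set $W$ so that $\E|F\setminus W|\le t+2K+1$.
\end{itemize}
\end{lem}
\begin{proof}
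We single out a subset $S$ of $F$, consisting of its popular points padded to size at least $t$, and estimate $H(S)$ from both sides. Put $y_x=\Pr[x\in F]$ and $J=\{x:y_x\ge\eta\}$, and fix $F_0\in\g$. Since $|F\cap F_0|\ge t$, we can choose, as a function of $F$, a set
\[
R\subset(F\cap F_0)\setminus J\quad\text{with}\quad|R|=\max\{t-|F\cap J|,0\}.
\]
Let $S=(F\cap J)\cup R$. Then $|S|\ge t$, so $u:=\E|S|-t\ge0$.

\smallskip\noindent\emph{A lower bound on $H(S)$.}
For each value $B$ of $S$, condition on $S=B$ and apply Lemma~\ref{lemcouple} to $F\setminus B$ and $\pi_B$. This couples $F$ with a set $W$ that is $q$-random given any value of $S$, and hence is independent of $S$. Put $w=\E|F\setminus(S\cup W)|$. Averaging over $B$ and using \eqref{eqatom}, we get $w\le\ln(\frac87M)+u\ln p-H(F\mid S)$. Since $H(F\mid S)=\ln|\g|-H(S)$, this reads
\begin{equation}\label{eqlow}
w+u\ln\tfrac1p\le K+\ln\tfrac87+H(S).
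\end{equation}

\smallskip\noindent\emph{Using the intersection property.}
Let $(F',W')$ be the opposite copy of $(F,W)$, and let $S'$ be the subset of $F'$ chosen by the same rule as $S$. Given $(W,W')$, the sets $S$ and $S'$ are independent and their laws do not depend on $(W,W')$. So they are independent. Put $\gamma=\E|(F\cap F')\setminus J|$. Since $|F\cap F'|\ge t$, we always have
\[
|R|\le|(F\cap F')\setminus J|\quad\text{and}\quad|S\cap S'|\ge t-|(F\cap F')\setminus J|.
\]
Taking expectations gives
\begin{equation}\label{eqint}
\E|R|\le\gamma\quad\text{and}\quad\E|S\setminus S'|\le u+\gamma.
\end{equation}
For $x\notin J$ we have $\Pr[x\in F\setminus W]\le y_x<\eta$. Summing Lemma~\ref{lemcopy}(i) over these points, we obtain
\[
\gamma\le(\eta+6q)\,\E|F\setminus(J\cup W)|\le1.2\eta\,(w+\E|R|)\le1.2\eta\,(w+\gamma).
\]
As $\eta\le\frac1{32}$, it follows that
\begin{equation}\label{eqgamma}
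\gamma\le2\eta w.
\end{equation}

\smallskip\noindent\emph{An upper bound on $H(S)$.}
Given $F\cap J$, the set $R$ is a subset of $F_0$ of known size, so it has at most $k^{|R|}$ possible values. Hence $H(S)\le\sum_{x\in J}h(y_x)+\E|R|\ln k$. We have $\sum_{x\in J}y_x\le t+u$. By the independence of $S$ and $S'$, we also have $\sum_{x\in J}y_x(1-y_x)\le\E|S\setminus S'|$. Thus \eqref{eqbin} and \eqref{eqint} give
\begin{equation}\label{equp}
H(S)\le(u+\gamma)\ln\frac{e^2}\eta+\eta(t+u)+\gamma\ln k.
\end{equation}

\smallskip\noindent\emph{Comparing the bounds.}
Substituting \eqref{equp} into \eqref{eqlow}, we find
\[
w+u\Big(\ln\frac\eta p-2-\eta\Big)\le K+\ln\tfrac87+\eta t+\gamma\ln\frac{e^2k}\eta.
\]
The coefficient of $u$ is $9\ln2-2-\eta>4$. By \eqref{eqpar} and \eqref{eqgamma}, we have $\ln\frac87+\eta t<0.4$, and the last term is at most $2\eta w\ln n\le w/2$. Therefore
\begin{equation}\label{eqkey}
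\frac w2+4u\le K+0.4.
\end{equation}
Part (ii) follows, since $\E|F\setminus W|\le t+u+w$. For (i), we use \eqref{eqint}, \eqref{eqgamma} and \eqref{eqkey}:
\[
\Pr[S\ne S']\le2\,\E|S\setminus S'|\le2u+\frac w4\le\frac K2+0.2.
\]
Since $\Pr[S=S']=\sum_B\Pr[S=B]^2$, some value $B$ of $S$ has probability at least $0.8-K/2$. Any $t$-subset $T$ of $B$ will do.
\end{proof}

It remains to apply Lemma~\ref{lemmain} twice: to $\ff$, in order to find a star, and to the part of $\ff$ outside that star.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $|\ff|>0.6M$. Since $\ln\frac53<0.6$, Lemma~\ref{lemmain}(i) gives a $t$-set $T$ with $|\ff[T]|\ge\frac12|\ff|>0.3M$. Write $|\ff[T]|=(1-\varepsilon)|\cc^{(k)}[T]|$, so that $0\le\varepsilon<0.7$, and put $\g=\ff\setminus\ff[T]$. Then $|\g|\ge m$ and
\begin{equation}\label{eqsplit}
|\ff|\le M-\varepsilon M+|\g|.
\end{equation}
If $\g$ is empty, then $m=0$ and we are done. Otherwise write $|\g|=e^{-K}M$. Let $\ee$ be the family of all subsets of $[N]$ that are disjoint from at least one member of $\g$. We estimate $\pi_T(\ee)$ from both sides.

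The family $\dd=\cc(T)\cap\ee$ is a simplicial complex of rank $\ge n-2k$. Indeed, if $A\in\cc(T)$ is disjoint from $G\in\g$ and $Y\supset A\cup T$ is maximal in $\cc$, then $A\subset Y\setminus(T\cup G)\in\dd$. Moreover, $A\cup T\notin\ff$ for such $A$, because $|(A\cup T)\cap G|=|T\cap G|<t$. Hence $|\dd^{(k-t)}|\le\varepsilon|\cc^{(k)}(T)|$. The normalizing constant of $\pi_T$ is at least $(q/2)^{k-t}|\cc^{(k)}(T)|$, so \eqref{eqtop} with $\ell=k-t$ gives
\[
\pi_T(\ee)\le\tfrac87\varepsilon.
\]

On the other hand, $\ee$ is closed under taking subsets. By the last assertion of Lemma~\ref{lemcouple}, $\pi_T(\ee)$ is at least the probability that a $q$-random set lies in $\ee$. Take the pair $(F,W)$ given by Lemma~\ref{lemmain}(ii) for $\g$, and its opposite copy $(F',W')$. By Lemma~\ref{lemcopy}(ii) and $q=\eta/32$,
\[
\pi_T(\ee)\ge\Pr[F\cap W'=\emptyset]\ge e^{-2q(t+2K+1)}\ge e^{-\eta(t+K)/8}.
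\]
Since $\eta t\le\frac14$ and $\frac78e^{-1/32}>0.84$, the two estimates yield
\[
\varepsilon\ge0.84\,e^{-\eta K/8}.
\]
As $\varepsilon<0.7$, this forces $e^{\eta K/8}>1.2$, and so $K\ge1/\eta=2^{-10}n/k\ge32$. It also gives
\[
\varepsilon M\ge0.84\,e^{(1-\eta/8)K}|\g|\ge(2^K+1)|\g|.
\]
By \eqref{eqsplit}, we conclude that $|\ff|\le M-2^K|\g|\le M-m2^{2^{-10}n/k}$.
\end{proof}

\end{document}
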